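\documentclass[a4paper, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, tikz-cd, enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=27mm]{geometry}

\newcommand{\bun}{\mathrm{Bun}}
\newcommand{\tbun}{\widetilde{\bun}}
\newcommand{\git}{{/\mkern-6mu/}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\title[The elliptic Grothendieck-Springer resolution via formal functions]{The elliptic Grothendieck-Springer resolution via the theorem on formal functions}
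\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simply connected simple group. D.~Davis proved that the stack of $G$-bundles on a curve of genus one maps to a quotient of the cone of Weyl-invariant theta functions, and that a stack of stable maps is a simultaneous log resolution of this family. We give a short proof of his theorem, over any regular base and in all characteristics. The main step compares two contractions of the same divisor by the theorem on formal functions. This replaces the elliptic Kostant-Steinberg section theorem on which the original proof rests. Looijenga's theorem on invariant theta functions is obtained as a consequence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{sec:intro}

Let $G$ be a simply connected simple group of rank $l$, with maximal torus $T$, Borel subgroup $B \supseteq T$ and Weyl group $W$. The fibres of the adjoint quotient $G \to T\git W$ can all be resolved at once: following Grothendieck and Springer, one pulls back along $T \to T \git W$ and equips each element with a Borel subgroup containing it. In the elliptic version of this story, conjugacy classes give way to the stack $\bun_G$ of $G$-bundles on a curve $E$ of genus one, and $T$ gives way to the abelian variety $Y$ of degree $0$ $T$-bundles on $E$.

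Over $\mathbb{C}$, E.~Looijenga \cite{Loo76} showed that the $W$-invariant theta functions on $Y$ form a polynomial ring in $l+1$ variables. The quotient $Y \git W$ is the moduli space of semistable $G$-bundles (see \cite{FM98, Las98}, and \cite{Fra21} for arbitrary characteristic), and R.~Friedman and J.~Morgan \cite{FM00} recovered its description as a weighted projective space by deforming a minimally unstable bundle. Such bundles were also studied by S.~Helmke and P.~Slodowy \cite{HS01}. On the side of resolutions, D.~Ben-Zvi and D.~Nadler \cite{BZN15} treated the map from degree $0$ $B$-bundles to semistable $G$-bundles. This map has a relative compactification $\psi \colon \tbun_G \to \bun_G$ by stable maps, studied by J.~Campbell \cite{Cam19}, which I.~Grojnowski and N.~Shepherd-Barron \cite{GS21} used to resolve subregular slices in types $D_5$, $E_6$, $E_7$ and $E_8$. The global statement is due to D.~Davis.

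\begin{thm}[{Davis \cite[Theorem 1.0.1]{Dav19}}] \label{thm:main}
Let $E \to S$ be a smooth proper curve of genus one over a connected regular stack, and let $G$ be split. There are a relatively ample $W$-linearised line bundle $\Theta_Y$ on $Y$ and a commutative square
\begin{equation} \label{eq:main}
\begin{tikzcd}
\tbun_G \ar[r, "\psi"] \ar[d, "\tilde\chi"'] & \bun_G \ar[d, "\chi"] \\
\Theta_Y^{-1}/\Gm \ar[r, "q"] & (\widehat{Y}\git W)/\Gm,
\end{tikzcd}
\end{equation}
where $\widehat{Y}$ is the cone obtained from $\Theta_Y^{-1}$ by contracting the zero section, such that \eqref{eq:main} is a simultaneous log resolution with respect to the zero section. Moreover, $\chi$ sends a bundle to the vertex if and only if the bundle is unstable.
\end{thm}

\begin{defn}[{\cite[Definition 1.0.2]{Dav19}}] \label{defn:logres}
To say that \eqref{eq:main} is a \emph{simultaneous log resolution} with respect to the zero section means the following.
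\begin{enumerate}[(1)]
\item Both $\chi$ and $\tilde\chi$ are flat; $\psi$ is proper with finite diagonal; and $q$ is representable, proper, surjective and generically finite.
\item For each point $y$ of $\Theta_Y^{-1}/\Gm$, the map $\tilde\chi^{-1}(y) \to \chi^{-1}(q(y))$ is an isomorphism over a dense open substack of its target.
\item The stack $\tbun_G$ is regular, $\tilde\chi$ is smooth off the zero section, and the preimage of the zero section is a possibly non-reduced divisor with normal crossings.
\end{enumerate}
\end{defn}

The purpose of this paper is to give a simpler proof of Theorem \ref{thm:main}. The difficulty lies in (2) and in the flatness of $\chi$. The latter forces $\widehat{Y}\git W$ to be regular, so it contains Looijenga's theorem, even in characteristics dividing $|W|$. (See \cite{Rai23} for a case-by-case approach to such statements.) The only previous proof of Theorem \ref{thm:main} known to us, that of \cite{Dav19} and the thesis \cite{Dav19t}, builds a $\Gm$-equivariant slice of a rigidification of $\bun_G$ by parabolic induction. It then computes the resolution over the slice using Bruhat cells, recognises it as a line bundle by deformation to the normal cone, and concludes with a classification of regular semistable bundles.

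Our argument is local. Near a minimally unstable bundle, the unstable locus is a smooth substack $\cN$, and $\psi$ contracts a divisor $\cN \times Y$ onto $\cN$. The map $\cN \times \Theta_Y^{-1} \to \cN \times \widehat{Y}\git W$ contracts the same divisor. Because $\tilde\chi$ vanishes to first order along the divisor, it identifies the two formal neighbourhoods. Applying the theorem on formal functions and taking $W$-invariants, we find that $\chi$ is smooth and \eqref{eq:main} is Cartesian near $\cN$. The action of $\Gm$ on the base then carries this information to every fibre.

The construction of the square is shortened too. We descend $\Theta_Y$ to $Y \git W$ away from codimension two and pull it back to $\bun_G$, so no Picard group has to be computed. The two facts that we need about the zeros of $\tilde\chi$ are obtained by sliding a rational tail along $E$, in place of a calculation with determinants of cohomology.

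\begin{rmk}
We use no result of \cite{Dav19} or \cite{Dav19t}, but several ideas come from there: descending $\Theta_Y$ by examining reflections, identifying the fibre of $\psi$ over a minimally unstable bundle with $Y$ by flags in stable vector bundles, and passing from $\Theta_Y^{-1}$ to $\widehat{Y}\git W$ by taking invariant functions. The deformation theory in \S\ref{sub:stable} follows \cite{Cam19}, the results of \S\ref{sub:ss} are known in various forms \cite{BZN15, Fra21, GS21}, and the inequality of Lemma \ref{lem:roots} is \cite[Lemma 3.3.2]{FM00}. We include proofs of all of these. Davis's description of $\mathrm{Pic}(\bun_G)$, his section theorem and his formula for all the multiplicities of the boundary are not part of Theorem \ref{thm:main}, and we neither need nor reprove them.
\end{rmk}

\subsection{Plan of the paper}

Section \ref{sec:prep} collects what we need about stable maps and about semistable and unstable bundles. Section \ref{sec:diagram} constructs the square \eqref{eq:main}. Section \ref{sec:contraction} carries out the comparison of contractions (Proposition \ref{prop:cartesian}) and deduces Theorem \ref{thm:main}.

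\subsection{Notation and conventions} \label{sub:notation}

All our constructions are canonical and commute with smooth base change on $S$, and the conclusions of Theorem \ref{thm:main} are smooth-local on $S$. So we assume from now on that $S$ is a connected regular affine scheme and that $E \to S$ has a section. Points are geometric points, and when discussing a single bundle we write $E$ also for the geometric fibre on which it lives.

The groups $T \subseteq B \subseteq G$ are split over $\ZZ$, and the roots of $B$ are the negative ones. The simple roots are $\alpha_1, \ldots, \alpha_l$. The simple coroots $\alpha_i^\vee$ and fundamental weights $\varpi_i$ are dual bases of $\XX_*(T)$ and $\XX^*(T)$. We write $(\,|\,)$ for the $W$-invariant form on $\XX_*(T)$ with $(\alpha^\vee|\alpha^\vee) = 2$ for short coroots. We put $J = \mathrm{Pic}^0_S(E)$ and $Y = \mathrm{Hom}(\XX^*(T), J)$, so that $(\varpi_1, \ldots, \varpi_l)$ identifies $Y$ with $J^l$.

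If $\xi$ is an $H$-bundle, $V$ an $H$-module and $\lambda$ a character of $H$, then $V_\xi$ and $\lambda(\xi)$ are the associated vector bundle and line bundle. A $B$-bundle $\xi_B$ on a proper curve has \emph{degree} $\nu \in \XX_*(T)$ if $\deg \lambda(\xi_B) = \langle \lambda, \nu\rangle$ for all $\lambda$. This also defines the degree of a map from a curve to a $G/B$-bundle $\xi/B$. The stack of $B$-bundles of degree $\nu$ on $E$ is $\bun_B^\nu$.

Let $P_i \supseteq B$ be the maximal parabolic subgroup whose Levi factor $L_i$ has simple roots $\alpha_j$, $j \neq i$. Let $\cL_\lambda = G \times^B \ZZ_\lambda$ and $V_i = H^0(G/B, \cL_{\varpi_i})$. There are $P_i$-equivariant surjections $V_i \to \ZZ_{\varpi_i}$, and these embed $G/B$ in the product of the spaces of rank one quotients of the $V_i$. An \emph{$i$-line} is a fibre of the $\mathbb{P}^1$-fibration of $G/B$ attached to $\alpha_i$. It has degree $\alpha_i^\vee$, and the relative tangent bundle of the fibration is $\cL_{\alpha_i}$.

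A bundle for a reductive group $H$ is \emph{semistable} if $\deg (\mf{h}/\mf{q})_{\xi_Q} \geq 0$ for every reduction $\xi_Q$ to a maximal parabolic subgroup $Q$. Thus a $G$-bundle is unstable if and only if, for some $i$, it has a \emph{destabilising} reduction $\xi_{P_i}$, meaning one with $\deg \varpi_i(\xi_{P_i}) < 0$.

An open substack of a smooth $S$-stack is \emph{big} if its complement has codimension at least $2$ in every fibre. As $S$ is regular, line bundles and their sections extend uniquely from big open substacks.

Apart from textbook material, we use four results, all valid in every characteristic.
\begin{enumerate}[(F1)]
\item The stack $\bun_G$ is smooth over $S$, and its geometric fibres are connected \cite[Proposition 5]{DS95}.
\item Stable maps of fixed genus and degree to a projective scheme over a Noetherian base form a proper algebraic stack with finite diagonal \cite[\S 2]{AO01}.
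\item A $G$-bundle has at most one destabilising reduction, counting over all $i$, whose $L_i$-bundle is semistable. This is the uniqueness of the canonical reduction \cite[Theorem 7.3]{Beh95}.
\item If $\xi$ is a semistable bundle for a reductive group on a curve of genus one, and the centre acts on a module $V$ by a character, then $V_\xi$ is semistable \cite[Corollary 1.1 and Theorem 2.1]{Sun99}.
\end{enumerate}

\section{Preliminaries} \label{sec:prep}

We describe the stack $\tbun_G$ in \S\ref{sub:stable}, the map $\psi$ over the semistable locus in \S\ref{sub:ss}, and the size of the unstable locus in \S\ref{sub:unstable}.

\subsection{The stack of stable maps} \label{sub:stable}

\begin{defn}
The stack $\tbun_G$ classifies triples $(\xi, C, \sigma)$, where $\xi$ is a $G$-bundle on $E$ and $\sigma \colon C \to \xi/B$ is a stable map of genus $1$ and degree $0 \in \XX_*(T)$ such that the composite $f \colon C \to E$ has degree $1$. The morphism $\psi$ remembers only $\xi$.
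\end{defn}

By (F2), $\psi$ is proper with finite diagonal. At a point of $\tbun_G$, the curve $C$ consists of $E$ together with $r \geq 0$ trees of rational curves, the \emph{tails}, attached at distinct points $p_1, \ldots, p_r$. In particular $Rf_*\cO_C = \cO_E$. Since the $\cL_{\varpi_i}$ are nef and $\sigma$ is stable, the degree $\lambda_j$ of the $j$th tail is a nonempty sum of simple coroots. The section $\sigma|_E$ is a $B$-reduction $\xi_B$ of $\xi$, of degree $-\sum_j \lambda_j$. Let $D \subseteq \tbun_G$ be the reduced closed substack where $r > 0$. Its complement is $\bun_B^0$.

Define $b \colon \tbun_G \to Y = J^l$ by taking its $i$th coordinate to be $\det Rf_*\sigma^*\cL_{\varpi_i}$. If $x_k$ are smooth points of $C$, then $\det Rf_*\cO_C(\sum n_kx_k) = \cO_E(\sum n_k f(x_k))$. So on points,
\begin{equation} \label{eq:b}
b(\xi, C, \sigma) = \xi_T \otimes \lambda_1(\cO(p_1)) \otimes \cdots \otimes \lambda_r(\cO(p_r)),
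\end{equation}
where $\xi_T$ is the $T$-bundle associated to $\xi_B$.

\begin{prop} \label{prop:smooth}
The morphism $b$ is smooth, and $D$ is a divisor with normal crossings relative to $Y$.
\end{prop}
\begin{proof}
Let $\Lambda' \to \Lambda$ be a small extension of Artin local $\cO_S$-algebras with algebraically closed residue field, and let $(\xi, C, \sigma)$ be a $\Lambda$-point of $\tbun_G$. Cohomology groups below are taken on closed fibres. A node has versal deformation $xy = t$. So it suffices to lift $(\xi, C, \sigma)$ to $\Lambda'$, given lifts of its image in $Y$ and of the local deformations of the nodes.

First lift $C$ with the given local deformations \cite[\S 1]{DM69}. The obstruction to lifting $f$ lies in $H^1(C, f^*T_E)$. Regluing the lifted curve by a class in $H^1(C, T_C)$ leaves the nodes alone and changes the obstruction by the image of this class under $df \colon T_C \to f^*T_E$. The cokernel of $df$ is a trivial line bundle on the union of the tails, which has no $H^1$. So $df$ is surjective on $H^1$, and we can arrange that $f$ lifts.

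Next regard $\sigma$ as a $B$-reduction of $f^*\xi$. This $B$-bundle lifts, as $C$ is a curve. Changing the lift by a class in $H^1(C, \mf{b}_\sigma)$ translates the value of $b$ by the image of that class in
\[ H^1(C, \mf{t} \otimes \cO_C) = H^1(E, \mf{t} \otimes \cO_E) = \mathrm{Lie}(Y), \]
by the projection formula. The map to this group is surjective, so $b$ can be given the required value. Finally, $H^1(C, f^*\mf{g}_\xi) = H^1(E, \mf{g}_\xi)$, so the resulting lift of $f^*\xi$ is the pullback of a lift of $\xi$.
\end{proof}

Let $D_i \subseteq D$ be the open substack where $C$ has a single node and the tail has degree $\alpha_i^\vee$.

\begin{lem} \label{lem:Di}
We have $D_i \cong \bun_B^{-\alpha_i^\vee} \times_S E$. On each curve $\{\xi_B\} \times E$, the line bundle $\cO(D)$ has degree $-2$.
\end{lem}
\begin{proof}
Over $D_i$ the node persists, so the universal curve is glued from $E$ and a $\mathbb{P}^1$-bundle. The latter has degree $0$ against $\cL_{\varpi_j}$ for $j \neq i$ and degree $1$ against $\cL_{\varpi_i}$, so it maps isomorphically onto the $i$-line through the point of attachment. This gives the isomorphism. The normal bundle of $D_i$ is the tensor product of the tangent lines to the two branches at the node. On $\{\xi_B\} \times E$ this is $T_E \otimes \alpha_i(\xi_B)$, of degree $\langle \alpha_i, -\alpha_i^\vee\rangle = -2$.
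\end{proof}

\subsection{The semistable locus} \label{sub:ss}

In this subsection, we show that $\psi$ is generically a $W$-torsor and draw two consequences.

\begin{lem} \label{lem:ss}
We have $\psi^{-1}(\bun_G^{ss}) = \bun_B^0$. If $\xi$ is semistable, then $b$ takes finitely many values on $\psi^{-1}(\xi)$.
\end{lem}
\begin{proof}
If $(\xi, C, \sigma)$ has a tail, then $\deg \varpi_i(\xi_B) < 0$ for some $i$, so $\xi$ is unstable. If it has no tail, then each $(V_i)_\xi$ is an iterated extension of line bundles of degree $0$. It therefore has no line bundle quotient of negative degree, and only finitely many of degree $0$ up to isomorphism. Both claims follow, because any reduction $\eta$ of $\xi$ to $P_i$ or $B$ makes $\varpi_i(\eta)$ a quotient of $(V_i)_\xi$.
\end{proof}

Let $Y^\circ \subseteq Y$ be the open set where, for each $i$, distinct weights of $V_i$ take distinct values. It is $W$-stable and dense in every fibre over $S$, and its points have trivial stabilisers. No root vanishes on it, since $\alpha_i = \varpi_i - s_i\varpi_i$. Let $\bun_T^\circ$ and $\bun_B^\circ$ be its preimages in $\bun_T^0$ and $\bun_B^0$. The right action of $W$ on $G/T$ gives an action on $\bun_T^\circ$ over $\bun_G$, compatible with the action on $Y$.

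\begin{prop} \label{prop:torsor}
We have $\bun_B^\circ \cong \bun_T^\circ$. Its image $\bun_G^\circ$ in $\bun_G$ is open and dense in every fibre over $S$, and $\psi^{-1}(\bun_G^\circ) = \bun_B^\circ$ is a $W$-torsor over $\bun_G^\circ$. In particular, $\psi$ is surjective.
\end{prop}
\begin{proof}
For $\xi_B$ in $\bun_B^\circ$, the line bundles $\alpha(\xi_B)$ attached to roots have no cohomology. Hence $\xi_B/T$, which is a tower of torsors under such line bundles, has a unique section, also in families. This gives $\bun_B^\circ \cong \bun_T^\circ$. Likewise $R\Gamma(E, (\mf{g}/\mf{b})_{\xi_B}) = 0$, so $\psi$ is \'etale on $\bun_B^\circ$. By (F1) its image is fibrewise dense, and so the proper map $\psi$ is surjective.

Let $\xi = \xi_T \times^T G$ with $\xi_T \in \bun_T^\circ$. By Lemma \ref{lem:ss}, a point of $\psi^{-1}(\xi)$ is a section of $\xi/B$ of degree $0$. It gives a degree $0$ line bundle quotient of each $(V_i)_\xi$. The weight summands of $(V_i)_\xi$ are powers of pairwise non-isomorphic line bundles of degree $0$, so this quotient factors through one of them. The section therefore takes values in the $T$-fixed points of $G/B$, and so it is one of the $|W|$ sections given by the points $wB$. These lie in $\bun_B^\circ$ and form a free $W$-orbit.
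\end{proof}

It follows that the unstable locus is the closed set $\psi(D)$. Let $\pi \colon Y \to Y \git W$ be the quotient map.

\begin{cor} \label{cor:invariants}
\begin{enumerate}[(1)]
\item Let $U \to \bun_G$ be smooth, with $U$ an affine scheme, and suppose that $\tilde U = U \times_{\bun_G} \tbun_G$ is an algebraic space. Then the action of $W$ over $\bun_G^\circ$ induces an action on $\cO(\tilde U)$, and $\cO(\tilde U)^W = \cO(U)$.
\item There is a unique morphism $\bar b \colon \bun_G^{ss} \to Y \git W$ with $\bar b \psi = \pi b$ on $\bun_B^0$.
\end{enumerate}
\end{cor}
\begin{proof}
Write $U^\circ \subseteq U$ and $\tilde U^\circ \subseteq \tilde U$ for the preimages of $\bun_G^\circ$. They are dense, by Propositions \ref{prop:torsor} and \ref{prop:smooth}. Since $\tilde U$ is normal and proper over $U$, the ring $\cO(\tilde U)$ is the integral closure of $\cO(U)$ in $\cO(\tilde U^\circ)$. So $W$ acts on it. The invariants lie in $\cO(U^\circ)$ and are integral over the normal ring $\cO(U)$. This proves (1).

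For (2), take $U$ mapping to $\bun_G^{ss}$, and let $\Gamma$ be the reduced image of $\tilde U$ in $U \times_S Y\git W$. By Lemma \ref{lem:ss}, $\Gamma \to U$ is finite. It is birational, because $\pi b$ descends along the torsor $\tilde U^\circ \to U^\circ$. As $U$ is normal, $\Gamma$ is the graph of a morphism. These morphisms are determined by their restrictions to $U^\circ$, so they glue.
\end{proof}

\subsection{The unstable locus} \label{sub:unstable}

Let $d_i$ be the integer with $\det(\mf{g}/\mf{p}_i) = d_i\varpi_i$.

\begin{lem} \label{lem:roots}
We have $d_i \geq l+1$. If equality holds, then $\alpha_i^\vee$ is short, and each component of the Dynkin diagram of $L_i$ is a chain $\beta_1, \ldots, \beta_n$ of type $A$ joined to $\alpha_i$ at $\beta_n$, with $\langle \beta_n, \alpha_i^\vee\rangle = -1$.
\end{lem}
\begin{proof}
The sum of all positive roots pairs to $2$ with $\alpha_i^\vee$. Hence $d_i = 2 + \sum_\beta |\langle \beta, \alpha_i^\vee\rangle|$, where $\beta$ runs over the positive roots of $L_i$. For $j \neq i$, add up the simple roots on the path from $\alpha_j$ to $\alpha_i$, omitting $\alpha_i$. This gives $l-1$ distinct positive roots of $L_i$, each contributing at least $1$. So $d_i \geq l+1$.

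If equality holds, then these roots contribute exactly $1$ each and no other root contributes. The highest root of each component does contribute, so it is one of these sums. The component is therefore a chain joined to $\alpha_i$ at one end, and it has no multiple edge. Finally, $\langle \beta_n, \alpha_i^\vee\rangle = -1$ shows that $\alpha_i$ is at least as long as $\beta_n$. So $\alpha_i$ is a long root.
\end{proof}

For a reduction $\xi_P$ of a $G$-bundle to a parabolic subgroup, put $\delta(\xi_P) = \deg (\mf{g}/\mf{p})_{\xi_P}$.

\begin{defn}
An unstable $G$-bundle is \emph{minimally unstable} if $\delta(\xi_P) \geq -(l+1)$ for all of its parabolic reductions $\xi_P$.
\end{defn}

\begin{prop} \label{prop:codim}
In a geometric fibre of $\bun_G \to S$, every irreducible component of the unstable locus has codimension at least $l+1$. If a component has codimension $l+1$, then its generic point is minimally unstable.
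\end{prop}
\begin{proof}
By Riemann-Roch, the fibre of $\bun_G$ has dimension $0$, and that of $\bun_P$ has dimension $\delta(\xi_P)$ at $\xi_P$. The map $\bun_P \to \bun_G$ is representable, so it does not increase dimensions. Hence a component whose generic point has a reduction $\xi_P$ has codimension at least $-\delta(\xi_P)$. This proves the second claim. The first follows, since a destabilising reduction has $\delta \leq -d_i \leq -(l+1)$.
\end{proof}

\begin{prop} \label{prop:minimal}
A minimally unstable bundle has exactly one destabilising reduction $\xi_{P_i}$. For this reduction, $d_i = l+1$, $\deg \varpi_i(\xi_{P_i}) = -1$, and the associated $L_i$-bundle is semistable.
\end{prop}
\begin{proof}
Any destabilising reduction satisfies $d_i \deg \varpi_i(\xi_{P_i}) \geq -(l+1)$, which gives the two equalities. If its $L_i$-bundle had a reduction $\xi_Q$ with $\deg(\mf{l}_i/\mf{q})_{\xi_Q} < 0$, we would obtain a reduction to the preimage of $Q$ in $P_i$ with $\delta = -(l+1) + \deg(\mf{l}_i/\mf{q})_{\xi_Q}$, which is excluded. Uniqueness now follows from (F3).
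\end{proof}

\section{Constructing the square} \label{sec:diagram}

We define $\Theta_Y$ in \S\ref{sub:theta}. In \S\ref{sub:chi} we transfer it to $\bun_G$, define $\chi$ and $\tilde\chi$, and establish their elementary properties.

\subsection{The line bundle $\Theta_Y$} \label{sub:theta}

Let $\cO(0)$ be the line bundle of the origin of $J$, and let $m \colon J \times_S J \to J$ be addition. Let $\cP$ be the Poincar\'e bundle
\[ m^*\cO(0) \otimes \mathrm{pr}_1^*\cO(0)^{-1} \otimes \mathrm{pr}_2^*\cO(0)^{-1}, \]
twisted by a line bundle from $S$ so as to be trivialised along the origin. By the theorem of the cube, $(\lambda, \mu)^*\cP$ is symmetric and bilinear in $\lambda, \mu \in \XX^*(T)$. We obtain a $W$-equivariant homomorphism $\kappa \mapsto \cP^\kappa$ from $\mathrm{Sym}^2\,\XX^*(T)$, the group of integral quadratic forms on $\XX_*(T)$, to the group of line bundles on $Y$ trivialised along the origin. Such objects have no nontrivial automorphisms. So if a subgroup of $W$ fixes $\kappa$, then $\cP^\kappa$ has a unique linearisation for it that is trivial along the origin.

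\begin{defn}
We put $\Theta_Y = \cP^{\kappa_0}$, with this $W$-linearisation, where $\kappa_0(\nu) = \frac12(\nu|\nu)$.
\end{defn}

Multiplication by $n$ on $J$ has degree $n^2$, so for a cocharacter $\nu \colon J \to Y$ we have
\begin{equation} \label{eq:degree}
\deg \nu^*\Theta_Y = (\nu|\nu).
\end{equation}
The sum of the squares of the roots is a positive multiple of $\kappa_0$. So a positive power of $\Theta_Y$ is the pullback of an ample bundle under the finite map from $Y$ to a power of $J$ given by all the roots. Hence $\Theta_Y$ is ample.

Let $Y' \subseteq Y$ be the complement of the fixed loci of all $w \in W$ for which $w - 1$ has rank at least $2$ on $\XX_*(T)$. It is big and $W$-stable, and it contains $Y^\circ$. A product of two distinct reflections is not a reflection, so the stabiliser of a point of $Y'$ is trivial or generated by a single reflection.

\begin{prop} \label{prop:descent}
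The sheaf $\bar\Theta = (\pi_*\Theta_Y)^W$ is invertible on $Y' \git W$, and $\pi^*\bar\Theta \to \Theta_Y$ is an isomorphism on $Y'$.
\end{prop}
\begin{proof}
Let $y \in Y'$ have stabiliser $I$. Invariants commute with flat base change, so we may pass to the strict henselisation of $Y \git W$ at $\pi(y)$. Then $Y$ becomes a disjoint union of local schemes indexed by $W/I$. It is therefore enough to find an $I$-invariant generator of $\Theta_Y$ near $y$. There is nothing to do if $I$ is trivial, so after conjugating we may assume that $I$ is generated by a simple reflection $s = s_i$.

The reflection $s$ fixes $\varpi_j$ for $j \neq i$, and $s\varpi_i + \varpi_i$ is a combination of these $\varpi_j$. For a suitable integer $a$, the $s$-invariant form $\kappa' = \kappa_0 - a\,\varpi_i \cdot s\varpi_i$ has no $\varpi_i^2$ term, and invariance then forces it not to involve $\varpi_i$ at all. So
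\[ \Theta_Y \cong \cP^{\kappa'} \otimes (\varpi_i, s\varpi_i)^*\cP^{\otimes a}. \]
The first factor is pulled back along the $s$-invariant map $(\varpi_j)_{j \neq i} \colon Y \to J^{l-1}$. The second is pulled back along a map that intertwines $s$ with the exchange of factors in $J \times_S J$ and sends $y$ to a diagonal point $(z, z)$. The resulting linearisations are trivial along the origin, so the isomorphism is $s$-equivariant. It remains to note that, if $e$ and $e'$ generate $\cO(0)$ near $z$ and $2z$, then $m^*e' \otimes \mathrm{pr}_1^*e^{-1} \otimes \mathrm{pr}_2^*e^{-1}$ gives a symmetric generator of $\cP$ near $(z,z)$.
\end{proof}

\subsection{The morphisms $\chi$ and $\tilde\chi$} \label{sub:chi}

Put
\[ R = \bigoplus_{d \geq 0} H^0(Y, \Theta_Y^d) = \cO(\Theta_Y^{-1}), \qquad A = \spec R^W = \widehat{Y} \git W, \]
and let $0 \subseteq A$ be the vertex, a copy of $S$. Since $\Theta_Y$ is ample, $A$ is of finite type over $S$, and $q \colon \Theta_Y^{-1} \to A$ is proper and surjective. The preimage of the vertex is supported on the zero section, and every geometric fibre away from the vertex is a single $W$-orbit.

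The open substack $\bar b^{-1}(Y' \git W)$ is big in $\bun_G$. Indeed, its complement is the union of the unstable locus, to which Proposition \ref{prop:codim} applies, and of the image of $\bun_B^0 \setminus b^{-1}(Y')$. The latter stack has fibrewise dimension at most $-2$, as $b$ is smooth and $\bun_B^0$ has relative dimension $0$, and $\psi$ is representable on it.

Consequently $\bar b^*\bar\Theta$ extends uniquely to a line bundle $\Theta$ on $\bun_G$. Invariant sections of $\Theta_Y^d$ are sections of $\bar\Theta^d$ over $Y' \git W$. Pulling back and extending, we obtain a graded homomorphism
\[ R^W \longrightarrow \bigoplus_{d \geq 0} H^0(\bun_G, \Theta^d), \]
and hence the morphism $\chi \colon \bun_G \to A/\Gm$.

By Proposition \ref{prop:descent}, we also have an isomorphism $\gamma \colon b^*\Theta_Y \to \psi^*\Theta$ on $\bun_B^0 \cap b^{-1}(Y')$. This substack is big in $\bun_B^0$, so $\gamma$ extends to an isomorphism on $\bun_B^0$. As a rational map on $\tbun_G$, it satisfies
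\begin{equation} \label{eq:gamma}
\gamma^d(b^*\theta) = \psi^*\theta \qquad \text{for all } \theta \in R_d^W.
\end{equation}
Every point of $Y$ has a neighbourhood on which some such $\theta$, with $d > 0$, does not vanish. Since $\psi^*\theta$ is regular, \eqref{eq:gamma} shows that $\gamma$ has no poles.

The dual map $\psi^*\Theta^{-1} \to b^*\Theta_Y^{-1}$ now defines $\tilde\chi \colon \tbun_G \to \Theta_Y^{-1}/\Gm$. The square \eqref{eq:main} commutes by \eqref{eq:gamma}, and the preimage of the zero section is $\operatorname{div}(\gamma)$.

Let $X \to \bun_G$ be the complement of the zero section in $\Theta^{-1}$, and let $\tilde X = X \times_{\bun_G} \tbun_G$. Then \eqref{eq:main} is the quotient by $\Gm$ of a square
\[
\begin{tikzcd}
\tilde X \ar[r, "\psi"] \ar[d, "\tilde\chi"'] & X \ar[d, "\chi"] \\
\Theta_Y^{-1} \ar[r, "q"] & A
\end{tikzcd}
\]
with the same fibres. By construction, $\tilde\chi$ is $W$-equivariant over $\bun_G^\circ$.

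\begin{prop} \label{prop:vertex}
The preimage of the vertex under $\chi$ is the unstable locus, and $\operatorname{div}(\gamma)$ has support $D$.
\end{prop}
\begin{proof}
Let $x \in X$ lie over $\xi$. If $\xi$ is semistable, then $\gamma$ is invertible on the nonempty fibre $\psi^{-1}(\xi)$, so $\chi(x) \neq 0$.

If $\xi$ is unstable, then a point of $\psi^{-1}(\xi)$ gives a $B$-reduction of degree $-(\alpha_{i_1}^\vee + \cdots + \alpha_{i_r}^\vee)$ with $r \geq 1$. Choose any distinct points $p_1, \ldots, p_r \in E$, and attach an $i_k$-line to this section at $p_k$ for each $k$. The result is again a point of $\psi^{-1}(\xi)$. Moving $p_1$, we see from \eqref{eq:b} that $b$ takes infinitely many values on $\psi^{-1}(\xi)$. So $q^{-1}(\chi(x))$ is infinite, and $\chi(x) = 0$.

The second claim follows from the first and Lemma \ref{lem:ss}.
\end{proof}

\begin{cor} \label{cor:tildeflat}
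The morphism $\tilde\chi$ is flat, and it is smooth off the zero section.
\end{cor}
\begin{proof}
Off the zero section, $\tilde\chi$ is the smooth morphism $b \colon \bun_B^0 \to Y$. In general, $\tilde X \to \Theta_Y^{-1}$ is a morphism of smooth $Y$-stacks. Over a point of $Y$ it is a function on a smooth stack, whose zero locus is nowhere dense by Propositions \ref{prop:smooth} and \ref{prop:vertex}. The fibrewise criterion gives flatness.
\end{proof}

\begin{prop} \label{prop:irreducible}
The geometric fibres of $\chi \colon X \to A$ away from the vertex are irreducible.
\end{prop}
\begin{proof}
The image of $\tilde X$ in $X \times_A \Theta_Y^{-1}$ is closed. It is the closure of its part over $\bun_G^\circ$, so it is $W$-stable, and it surjects onto $X$. It therefore contains everything lying over $A \setminus 0$, where the fibres of $q$ are $W$-orbits. So $\tilde\chi^{-1}(y) \to \chi^{-1}(q(y))$ is surjective for $y$ off the zero section.

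The source is the stack of $B$-bundles whose associated $T$-bundle is isomorphic to a given $\xi_T$. It is smooth. It is connected, since conjugation by a regular cocharacter degenerates each of its points to $\xi_T \times^T B$. So the source is irreducible, and hence so is the target.
\end{proof}

\section{Comparing two contractions} \label{sec:contraction}

We describe $\psi$ near a minimally unstable bundle in \S\ref{sub:divisor} and compare it with $q$ in \S\ref{sub:formal}. The proof of Theorem \ref{thm:main} is completed in \S\ref{sub:proof}.

\subsection{The exceptional divisor} \label{sub:divisor}

\begin{prop} \label{prop:divisor}
Every minimally unstable bundle $\xi$ has an open neighbourhood $\cB \subseteq \bun_G$ with the following properties.
\begin{enumerate}[(1)]
\item The morphism $\psi$ is representable over $\cB$.
\item There is a closed substack $\cN \subseteq \cB$, smooth over $S$, such that $(\psi, b)$ induces an isomorphism $D|_\cB \cong \cN \times_S Y$.
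\item Over $\cB$, we have $\operatorname{div}(\gamma) = D$.
\end{enumerate}
\end{prop}

The proof uses the following lemma, whose inductive step goes back to Atiyah \cite{Ati57}.

\begin{lem} \label{lem:flags}
Let $F$ be a family of semistable vector bundles on $E$ of rank $n+1$ and degree $-1$, over a base $U$. The functor of flags of quotients $F \twoheadrightarrow Q_n \twoheadrightarrow \cdots \twoheadrightarrow Q_1$, with $Q_k$ locally free of rank $k$ and fibrewise degree $0$, is isomorphic to $U \times_S J^n$ via $(\det Q_1, \ldots, \det Q_n)$.
\end{lem}
\begin{proof}
The case $n = 0$ is trivial, so let $n \geq 1$. For a family $M$ of line bundles of degree $0$, the bundle $F^\vee \otimes M$ is fibrewise semistable of degree $1$. Its direct image is therefore a line bundle whose formation commutes with base change. So, locally on the base, there is a map $F \to M$ that is nonzero on every fibre, unique up to a unit. On each fibre its image has degree at least $-1/(n+1) > -1$, so the map is surjective. Thus choosing $Q_1$ is the same as choosing a point of $J$.

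The kernel of $F \to Q_1$ has rank $n$ and degree $-1$. It is semistable, since each of its nonzero subbundles has negative degree. Now use induction on $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:divisor}]
Let $i$ be the index given by Proposition \ref{prop:minimal}, and write $P = P_i$ and $L = L_i$. Let $\cN \subseteq \bun_P$ be the open substack where $\deg \varpi_i = -1$ and the $L$-bundle is semistable. It is smooth over $S$. Let $D_\cN$ be its preimage in $D_i = \bun_B^{-\alpha_i^\vee} \times_S E$.

We first show that the map $D_\cN \to \cN \times_S Y$ given by the projection and $b$ is an isomorphism. Let $c = (\beta_1, \ldots, \beta_n)$ be one of the chains of Lemma \ref{lem:roots}, and let $\omega_1, \ldots, \omega_n$ be the corresponding fundamental weights of $G$. The $L$-module $F_c$ of highest weight $\omega_1$ is the standard representation of the corresponding factor $SL_{n+1}$ of $[L, L]$. Since $\langle \beta_n, \alpha_i^\vee\rangle = -1$, its weights are
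\[ \omega_1, \quad \omega_2 - \omega_1, \quad \ldots, \quad \omega_n - \omega_{n-1}, \quad \varpi_i - \omega_n. \]
So $\det F_c = \varpi_i$, and by (F4) the vector bundles associated to $F_c$ over $\cN$ are semistable of degree $-1$. The variety $P/B$ is the product over all $c$ of the varieties of flags of quotients of $F_c$, and $\det Q_k = \cL_{\omega_k}$ on it. Lemma \ref{lem:flags} therefore says that
\[ (\varpi_j)_{j \neq i} \colon \bun_B^{-\alpha_i^\vee} \times_{\bun_P} \cN \longrightarrow \cN \times_S J^{l-1} \]
is an isomorphism. By \eqref{eq:b}, which determines $b$ on the reduced stack $D_i$, these maps are also the coordinates of $b$ with $j \neq i$. The remaining coordinate sends $(\xi_B, p)$ to $\varpi_i(\xi_P) \otimes \cO(p)$, which is an isomorphism $E \to J$ over $\cN$. This proves the claim.

Next, $\psi^{-1}(\xi)$ is contained in $D_\cN$. For if the tails of a point of $\psi^{-1}(\xi)$ have total degree $\sum n_j \alpha_j^\vee$, then each $j$ with $n_j > 0$ gives a destabilising $P_j$-reduction of degree $-n_j$. By Proposition \ref{prop:minimal}, the total degree is $\alpha_i^\vee$ and the $P$-reduction lies in $\cN$. By stability, there is then just one rational component.

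So $\cB = \bun_G \setminus \psi(D \setminus D_\cN)$ is an open neighbourhood of $\xi$. Replace $\cN$ by the preimage of $\cB$, so that $D|_\cB = D_\cN \cong \cN \times_S Y$. All stable maps over $\cB$ are embeddings, which gives (1).

For (2), we must show that $\cN \to \cB$ is a closed immersion. It is proper, because $\cN \times_S \{0\}$ is closed in $D|_\cB$. Its geometric fibres have at most one point, by (F3). So it suffices to show that it is unramified, that is, that $H^0(E, (\mf{g}/\mf{p})_{\xi_P}) = 0$ for $\xi_P \in \cN$. Filter $\mf{g}/\mf{p}$ by the coefficient of $\alpha_i$. Each nonzero graded piece is an $L$-module on which the centre acts by a character, and its determinant is a positive multiple of $\varpi_i$. By (F4), the associated bundles are semistable of negative degree, so they have no sections.

For (3), consider a curve $\{\xi_B\} \times E \subseteq D_\cN$, and write $\operatorname{div}(\gamma) = mD$ near it. There we have $\psi^*\Theta \cong b^*\Theta_Y(mD)$. On this curve, $\psi$ is constant and $b$ is a translate of $\alpha_i^\vee$. Taking degrees, with the help of \eqref{eq:degree} and Lemma \ref{lem:Di}, gives
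\[ 0 = (\alpha_i^\vee|\alpha_i^\vee) - 2m. \]
Since $\alpha_i^\vee$ is short, $m = 1$.
\end{proof}

\subsection{Formal functions} \label{sub:formal}

Let $\bun_G^{reg}$ be the largest open substack of $\bun_G$ on which $\chi$ is smooth and over which \eqref{eq:main} is Cartesian.

\begin{prop} \label{prop:cartesian}
Every minimally unstable bundle lies in $\bun_G^{reg}$.
\end{prop}

We isolate the mechanism of the proof in a lemma. No hypothesis on the order of the group is needed.

\begin{lem} \label{lem:contraction}
Let
\[
\begin{tikzcd}
\tilde U \ar[r] \ar[d, "g"'] & U \ar[d, "h"] \\
\tilde V \ar[r] & V
\end{tikzcd}
\]
be a commutative square of algebraic spaces of finite type over $S$, with $U$ and $V$ affine and with proper horizontal arrows. Let $Z \subseteq V$ be closed, and let $\tilde Z \subseteq \tilde V$ be a closed subspace whose support is the preimage of $Z$. Assume the following.
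\begin{enumerate}[(a)]
\item The map $g^{-1}(\tilde Z) \to \tilde Z$ is an isomorphism, and $g$ is \'etale along $g^{-1}(\tilde Z)$.
\item A finite group $W$ acts on $\cO(\tilde U)$ and $\cO(\tilde V)$, with invariants $\cO(U)$ and $\cO(V)$, and $g^*$ is equivariant.
\end{enumerate}
Then $h$ is \'etale, and the square is Cartesian, over a neighbourhood of $h^{-1}(Z)$ in $U$.
\end{lem}
\begin{proof}
Let $I$ be the ideal of $Z$, and denote $I$-adic completions by hats. By (a), $g$ is an isomorphism over every infinitesimal neighbourhood of $\tilde Z$. The theorem on formal functions \cite[Chapter V, \S 3]{Knu71} therefore shows that
\[ g^* \colon \cO(\tilde V) \otimes_{\cO(V)} \widehat{\cO(V)} \longrightarrow \cO(\tilde U) \otimes_{\cO(U)} \widehat{\cO(U)} \]
is an isomorphism. Completion is flat, so it commutes with taking invariants, and (b) gives $\widehat{\cO(V)} \cong \widehat{\cO(U)}$. Thus $h$ is an isomorphism over every infinitesimal neighbourhood of $Z$. In particular, it is \'etale along $h^{-1}(Z)$.

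It follows that the proper map $\tilde U \to U \times_V \tilde V$ is \'etale along the preimage of $Z$, and that it is an isomorphism over $U \times_V \tilde Z = \tilde Z$. Both spaces are proper over $U$. So after shrinking $U$ around $h^{-1}(Z)$ the map is finite \'etale, and after shrinking again it has degree $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cartesian}]
Take $\cN \subseteq \cB$ as in Proposition \ref{prop:divisor}. Choose a smooth map $U \to X|_\cB$ from an affine scheme whose image contains a point over the given bundle, and let $N \subseteq U$ be the preimage of $\cN$. Then $N$ is smooth over $S$.

We may assume that there is a retraction $r \colon U \to N$ over $S$. Indeed, after shrinking we have an \'etale map $N \to \mathbb{A}^n_S$, which we extend to $U$. The diagonal is open and closed in $N \times_{\mathbb{A}^n_S} N$. So we can replace $U$ by an affine open subscheme of $U \times_{\mathbb{A}^n_S} N$ that meets $N \times_{\mathbb{A}^n_S} N$ exactly in the diagonal, and take $r$ to be the second projection.

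Put $\tilde U = U \times_X \tilde X$, and consider the square
\[
\begin{tikzcd}
\tilde U \ar[r, "\psi"] \ar[d, "{g = (r\psi, \tilde\chi)}"'] & U \ar[d, "{h = (r, \chi)}"] \\
N \times_S \Theta_Y^{-1} \ar[r] & N \times_S A,
\end{tikzcd}
\]
with $Z = N \times_S 0$ and with $\tilde Z = N \times_S Y$ the zero section. By Proposition \ref{prop:divisor}, $\tilde U$ is an algebraic space, $g^{-1}(\tilde Z)$ is the smooth divisor $D|_U$ as a subspace, and $g$ maps this divisor isomorphically to $\tilde Z$. The source and target of $g$ are smooth over $S$, and along $D|_U$ its differential is an isomorphism on both the tangent and the normal spaces of the divisor. So condition (a) of Lemma \ref{lem:contraction} holds.

Condition (b) holds for $\tilde U$ by Corollary \ref{cor:invariants}, and for $N \times_S \Theta_Y^{-1}$ because $N$ is flat over $S$. Equivariance of $g^*$ can be checked over $\bun_G^\circ$, where we know it.

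The lemma shows that, near $N$, the map $h$ is \'etale and $\tilde U \cong U \times_A \Theta_Y^{-1}$. As $N$ is smooth over $S$, the map $U \to A$ is smooth there. Both properties descend to $\bun_G$.
\end{proof}

\subsection{Proof of the main theorem} \label{sub:proof}

It remains to spread Proposition \ref{prop:cartesian} over the whole base.

\begin{prop} \label{prop:dense}
The substack $\bun_G^{reg}$ is nonempty and dense in every geometric fibre of $\chi$. The scheme $A$ is smooth over $S$, and $\chi$ is flat.
\end{prop}
\begin{proof}
Let $X^{reg} \subseteq X$ be the preimage of $\bun_G^{reg}$, and let $s$ be a point of $S$. The fibre $A_s$ is the image of $(\Theta_Y^{-1})_s$ under a generically finite map, so it is irreducible of dimension $l+1$. Its vertex $0_s$ is thus locally the zero set of $l+1$ functions. By Krull's theorem, every component of $\chi^{-1}(0_s)$ has codimension at most $l+1$ in $X_s$. By Proposition \ref{prop:vertex}, $\chi^{-1}(0_s)$ is the unstable locus, which is nonempty, as any $T$-bundle of degree $-\alpha_1^\vee$ shows. So Propositions \ref{prop:codim} and \ref{prop:cartesian} imply that $X^{reg}$ contains every generic point of $\chi^{-1}(0_s)$.

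The set $\chi(X^{reg}) \subseteq A$ is open, because $\chi$ is smooth on $X^{reg}$. It is $\Gm$-stable and contains the vertex, so it is all of $A$. Hence $A$ is smooth over $S$, and $X^{reg}$ meets every fibre of $\chi$. By Proposition \ref{prop:irreducible}, it is therefore dense in the fibres away from the vertex as well.

Now $\chi$ is a morphism of smooth $S$-stacks that is smooth on a dense open substack of each of its fibres. So all its fibres have the expected dimension, and it is flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The ample bundle $\Theta_Y$ and the square \eqref{eq:main} were constructed in Section \ref{sec:diagram}, and the preimage of the vertex was identified in Proposition \ref{prop:vertex}. We check the conditions of Definition \ref{defn:logres}.

In (1), flatness is given by Corollary \ref{cor:tildeflat} and Proposition \ref{prop:dense}, and the properties of $\psi$ and $q$ were noted in \S\ref{sub:stable} and \S\ref{sub:chi}. In (2), the map $\tilde\chi^{-1}(y) \to \chi^{-1}(q(y))$ is an isomorphism over $\chi^{-1}(q(y)) \cap \bun_G^{reg}$, which is dense by Proposition \ref{prop:dense}. Finally, (3) follows from Propositions \ref{prop:smooth} and \ref{prop:vertex} and Corollary \ref{cor:tildeflat}.
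\end{proof}

Looijenga's theorem over an arbitrary regular base, which is also obtained in \cite[\S 4.4]{Dav19}, follows at once.

\begin{cor}
Locally on $S$, the ring $R^W$ is a polynomial algebra on $l+1$ homogeneous generators.
\end{cor}
\begin{proof}
By Proposition \ref{prop:dense}, the conormal module of the vertex is graded and locally free of rank $l+1$. Homogeneous lifts of a local basis generate $R^W$, by induction on the degree. They define a closed immersion $A \to \mathbb{A}^{l+1}_S$, which is an isomorphism because $A$ is smooth of relative dimension $l+1$.
\end{proof}

\begin{rmk}
Davis also states the theorem for the rigidifications of $\bun_G$ and $\tbun_G$ along the centre of $G$. This version follows from the above. The centre acts trivially on $\Theta$, since on a dense open substack $\Theta$ is pulled back from $Y \git W$. So $\Theta$, its sections, $b$ and $\gamma$ all descend to the rigidifications, and the conditions of Definition \ref{defn:logres} can be checked after pulling back along these gerbes.
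\end{rmk}

\end{document}
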